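\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\parskip1mm

\title[Generalized almost-K\"ahler--Ricci solitons as obstructions]
{An elementary proof of the obstruction theorem for generalized almost-K\"ahler--Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albanese, Barbaro and Lejmi showed that, on a compact symplectic Fano manifold, a generalized almost-K\"ahler--Ricci soliton with non-trivial vector field rules out invariant almost-K\"ahler metrics of constant Chern scalar curvature. We give a short, self-contained proof, which uses no Bochner formula and never varies the almost-complex structure. The two metrics are compared by linear algebra at a minimum point of the soliton potential. We also simplify the proofs of their theorems on deformations and on holomorphic vector fields.
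\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a compact connected symplectic manifold of dimension $2n$. Each $\omega$-compatible almost-complex structure $J$ determines an almost-K\"ahler metric $g=\omega(\cdot,J\cdot)$ and a canonical Hermitian connection $\nabla$~\cite{Gau}. The first-Chern--Ricci form $\rho^\nabla$ of this connection represents $2\pi c_1(M)$, and its $\omega$-trace is the Chern scalar curvature $s^c$. One calls $(M,\omega)$ \emph{symplectic Fano} when $2\pi c_1(M)=[\omega]$.

Fujiki~\cite{Fuj} and Donaldson~\cite{Don} interpreted $s^c$ as a moment map, and Inoue~\cite{Ino} found a weighted version of their picture. Fix a compact Lie subgroup $G$ of $Ham(M,\omega)$ and an element $\xi$ of the center of its Lie algebra $\mathfrak g$. Write $AK^G_\omega$ for the set of $G$-invariant compatible almost-complex structures, and define $f_\xi$ by
\begin{equation}\label{normalization}
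\omega(\xi,\cdot)=-df_\xi,\qquad \int_M f_\xi\,e^{-2f_\xi}\omega^n=0 .
\end{equation}
Inoue's moment map on $AK^G_\omega$ is given by the function
\begin{equation}\label{modified}
s^c_\xi=s^c-n-2\Delta^gf_\xi+2f_\xi-2|df_\xi|_g^2 .
\end{equation}
Albanese, Barbaro and Lejmi~\cite{ABL} call a solution of $s^c_\xi=0$ a \emph{generalized almost-K\"ahler--Ricci soliton} (GeAKRS). Their main result extends the fact that a non-trivial K\"ahler--Ricci soliton excludes K\"ahler--Einstein metrics. Our purpose is to give a simpler proof of it.

\begin{thm*}[Theorem~\ref{obstruction}; {\cite[Theorem 7]{ABL}}]
Assume that $(M,\omega)$ is symplectic Fano. If $AK^G_\omega$ contains both a GeAKRS with respect to $\xi$ and a structure of constant Chern scalar curvature, then $\xi=0$.
\end{thm*}

The proof in~\cite{ABL}, the only one we know of, has two substantial inputs. One is a formula for $\rho^\nabla(\xi,\cdot)$, obtained from Bochner-type identities involving the $*$-Ricci form and $D^gJ$. The other is the invariance of the almost-K\"ahler Futaki invariant~\cite[Lemma 3.4]{Lej}, obtained by differentiating $s^c$ along a path in $AK^G_\omega$. We get the first from Cartan's formula in an invariant frame, and we do not need the second. Instead, we observe that $\Delta^gf_\xi$ takes the same value at a minimum point of $f_\xi$ for every $J\in AK^G_\omega$. Two applications of the divergence theorem then give $\int_Mf_\xi\,\omega^n=0$, which together with~\eqref{normalization} forces $f_\xi=0$.

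Several of the ideas have precedents. Lemma~\ref{killing} is due to Lejmi~\cite[Lemma 2.6]{Lej}, and our proof of it is the usual argument of equivariant Chern--Weil theory~\cite{BV}. The constant $c$ of Proposition~\ref{constant} appears in the proof of~\cite[Proposition 5]{ABL}, where it is shown to vanish for a soliton; on Fano manifolds it expresses Futaki's normalization of potentials~\cite{Fut}. Its value at a fixed point is a form of the weight sum formula for monotone Hamiltonian spaces (see~\cite[Proposition 3.5]{CSS}), and Shelukhin~\cite{She} used such an evaluation to compute the Futaki invariant of a Fano manifold. Our final step is a case of the convexity argument of Tian and Zhu~\cite{TZ2}.

The same computations apply to the other two theorems of~\cite{ABL}. For the deformation theorem (Theorem~\ref{deformation} below) we keep the original scheme, but the linearization now takes a few lines. For the theorem on holomorphic vector fields (Theorem~\ref{holomorphic}) we write down the potentials explicitly, which removes Hodge theory and Green operators from the proof. We also correct a conformal factor in its statement (Remark~\ref{factor}).

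Section~\ref{sec:prelim} fixes conventions and computes contractions of $\rho^\nabla$. Section~\ref{sec:obstruction} proves the main theorem, independently of everything that follows it. Section~\ref{sec:deformation} treats deformations, and Section~\ref{sec:holomorphic}, with the Appendix, treats holomorphic vector fields.

\section{Preliminaries}\label{sec:prelim}

Our conventions agree with~\cite{ABL}. We write $D^g$ for the Levi-Civita connection, $\delta^g$ for the codifferential and $\Lambda_\omega$ for the contraction with $\omega$. On $1$-forms $J\beta=-\beta\circ J$, and on functions $d^c=Jd$ and $\Delta^g=\delta^gd$. A function $u$ is a \emph{Hamiltonian} of a vector field $\eta$ if $\omega(\eta,\cdot)=-du$, that is, if $\eta=(d^cu)^\sharp$.

Let $e_1,e_2=Je_1,\dots,e_{2n}=Je_{2n-1}$ be a local orthonormal frame. Since $\omega$ is coclosed, every $1$-form $\beta$ satisfies
\begin{equation}\label{trace}
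\Lambda_\omega d\beta=\sum_k g(D^g_{e_k}\beta^\sharp,Je_k)=\delta^gJ\beta .
\end{equation}
The canonical connection $\nabla=D^g-\frac12J(D^gJ)$ preserves $g$ and $J$, and its torsion has no $(1,1)$-part. In our frame it induces the connection form $\sqrt{-1}\,\theta$ on the anti-canonical bundle, where
\[
\theta=\frac12\sum_k g(\nabla e_k,Je_k)=\frac12\sum_k g(D^ge_k,Je_k).
\]
The two sums agree because each $D^g_YJ$ is skew-symmetric. By definition, $\rho^\nabla=-d\theta$ and $s^c=\Lambda_\omega\rho^\nabla$. Substituting $D^g_Ye_k=[Y,e_k]+D^g_{e_k}Y$ and using~\eqref{trace}, we get, for any vector field $Y$,
\begin{equation}\label{theta}
\theta(Y)=\frac12\sum_k g([Y,e_k],Je_k)+\frac12\,\delta^gJY^\flat .
\end{equation}

\begin{lem}\label{killing}
If a vector field $\eta$ with Hamiltonian $u$ preserves $J$, then $\rho^\nabla(\eta,\cdot)=-\frac12\,d\Delta^gu$.
\end{lem}

\begin{proof}
The flow of $\eta$ preserves $g$ and $J$. Near a point where $\eta\neq0$, choose the frame along a transversal hypersurface and extend it by the flow. Then $[\eta,e_k]=0$ and $\mathcal L_\eta\theta=0$. By~\eqref{theta} we have $\theta(\eta)=\frac12\delta^gJd^cu=-\frac12\Delta^gu$, so Cartan's formula gives
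\[
\rho^\nabla(\eta,\cdot)=-d\theta(\eta,\cdot)=d(\theta(\eta))=-\tfrac12\,d\Delta^gu .
\]
In the interior of the zero set of $\eta$ both sides vanish. The identity therefore holds on a dense set, and so everywhere.
\end{proof}

The following extension is needed only in Section~\ref{sec:holomorphic}. It is a special case of an identity of Garc\'ia-Prada, Salamon and Trautwein~\cite[Theorem 2.7]{GPST}; we give a direct proof in the Appendix.

\begin{lem}\label{holo-lemma}
If $\mathcal L_XJ=0$ and $\alpha=X^\flat$, then $\rho^\nabla(X,\cdot)=\frac12\,d\,\delta^gJ\alpha+\frac12\,d^c\delta^g\alpha$.
\end{lem}

\section{Generalized almost-K\"ahler--Ricci solitons as obstructions}\label{sec:obstruction}

From now on $(M,\omega)$ is symplectic Fano, and we abbreviate $f_\xi$ to $f$. Let $J\in AK^G_\omega$. The form $\rho^\nabla-\omega$ is exact and $G$-invariant, so by averaging it has a $G$-invariant primitive $a$. If $u$ is a Hamiltonian of $\eta\in\mathfrak g$, then~\eqref{trace} and $\eta=J(du)^\sharp$ give
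\begin{equation}\label{primitive}
s^c-n=\delta^gJa,\qquad a(\eta)=-g(Ja,du).
\end{equation}

\begin{prop}\label{constant}
For any Hamiltonian $u$ of $\eta\in\mathfrak g$, the function
\begin{equation}\label{c}
c(u):=u-\tfrac12\Delta^gu+a(\eta)
\end{equation}
is a constant which depends neither on $J\in AK^G_\omega$ nor on $a$.
\end{prop}

\begin{proof}
Contract $\rho^\nabla-\omega=da$ with $\eta$. By Lemma~\ref{killing} and $\mathcal L_\eta a=0$, we get $-\frac12d\Delta^gu+du=-d(a(\eta))$. Thus $c(u)$ is constant.

We evaluate it at a minimum point $p$ of $u$. There $\eta$ vanishes, and its linearization $A\colon Y\mapsto[Y,\eta]_p$ is defined without reference to $J$. Differentiating $\eta=J(du)^\sharp$ at $p$ gives $A=JH$, where $H$ is the Hessian of $u$, a non-negative $g$-symmetric endomorphism of $T_pM$. As $\eta$ preserves $J$, the maps $A$ and $J$ commute, and so $H^2=-A^2$. Hence the eigenvalues of $H$ are the moduli of the complex eigenvalues $\lambda_1,\dots,\lambda_{2n}$ of $A$. Since $\Delta^gu(p)=-\tr H$, we find
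\[
c(u)=u(p)+\tfrac12\sum_k|\lambda_k| ,
\]
in which neither $J$ nor $a$ appears.
\end{proof}

For a $1$-form $\beta$, put
\[
\delta^g_\xi\beta:=e^{2f}\delta^g(e^{-2f}\beta)=\delta^g\beta+2g(df,\beta),
\]
so that $\int_M(\delta^g_\xi\beta)\,e^{-2f}\omega^n=0$. By~\eqref{primitive},
\[
\delta^g_\xi(Ja-df)=s^c-n-2a(\xi)-\Delta^gf-2|df|^2_g .
\]
Eliminating $a(\xi)$ by means of~\eqref{c} and comparing with~\eqref{modified}, we obtain
\begin{equation}\label{divergence}
s^c_\xi=2c(f)+\delta^g_\xi(Ja-df).
\end{equation}

\begin{thm}\label{obstruction}
Let $(M,\omega)$ be a compact symplectic Fano manifold. If $J\in AK^G_\omega$ is a GeAKRS with respect to $\xi$, and $\tilde J\in AK^G_\omega$ has constant Chern scalar curvature, then $\xi=0$.
\end{thm}

\begin{proof}
Integrating~\eqref{divergence} for $J$ against $e^{-2f}\omega^n$ gives $c(f)=0$.

Let $\tilde g$ and $\tilde a$ be the metric and the primitive attached to $\tilde J$. By~\eqref{primitive}, the function $\delta^{\tilde g}\tilde J\tilde a$ is constant. It has integral zero, so it vanishes, and therefore
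\[
\int_M\tilde a(\xi)\,\omega^n=-\int_M f\,(\delta^{\tilde g}\tilde J\tilde a)\,\omega^n=0 .
\]
By Proposition~\ref{constant} we have $f-\frac12\Delta^{\tilde g}f+\tilde a(\xi)=c(f)=0$, and integration yields $\int_Mf\,\omega^n=0$. Subtracting the normalization~\eqref{normalization}, we arrive at
\[
\int_M f\,(1-e^{-2f})\,\omega^n=0 .
\]
The integrand is positive wherever $f\ne0$. Hence $f=0$, and so $\xi=0$.
\end{proof}

\begin{rem}
The soliton equation entered only through one integral, and the conclusion persists if $J$ merely satisfies $\int_Ms^c_\xi\,e^{-2f}\omega^n\le0$. Indeed, in that case $c(f)\le0$, while the last integral in the proof equals $c(f)\int_M\omega^n$.
\end{rem}

For use in the next section, we note that Inoue's Futaki invariant~\cite{Ino} can also be read off from~\eqref{divergence}.

\begin{prop}\label{futaki}
For any $J\in AK^G_\omega$ and any Hamiltonian $u$ of $\eta\in\mathfrak g$,
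\[
\int_M s^c_\xi\,u\,e^{-2f}\omega^n=\int_M\big(2c(f)\,u+u-c(u)\big)\,e^{-2f}\omega^n .
\]
In particular, the left-hand side does not depend on $J$.
\end{prop}

\begin{proof}
Integrating by parts and using~\eqref{primitive}, we have
\[
\int_M u\,\delta^g_\xi(Ja-df)\,e^{-2f}\omega^n
=\int_M g(Ja-df,du)\,e^{-2f}\omega^n
=\int_M\big(\tfrac12\Delta^gu-a(\eta)\big)e^{-2f}\omega^n .
\]
Now apply~\eqref{c} and~\eqref{divergence}.
\end{proof}

\section{Deforming K\"ahler--Ricci solitons}\label{sec:deformation}

In this section $n=2$, and $J_0$ is a K\"ahler--Ricci soliton: it is integrable and $\rho^\nabla-\omega=-dd^cf$. We take $G=T$, a maximal torus of $Ham(M,\omega)$ whose Lie algebra $\mathfrak t$ contains $\xi$, and we put $\Delta^g_\xi=\delta^g_\xi d$. With $a=-d^cf$, Equation~\eqref{c} reads $c(f)=f-\frac12\Delta^g_\xi f$. Integrating against $e^{-2f}\omega^2$ gives $c(f)=0$, so $s^c_\xi(J_0)=0$ by~\eqref{divergence}.

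As in~\cite{ABL}, we use an implicit function argument modelled on~\cite{LS,Lej2}. Besides elliptic theory and Moser's lemma, we need three standard facts.
\begin{enumerate}
\item[(a)] A Fano surface has $b_1=0$ and $b^+=1$, by Kodaira vanishing.
\item[(b)] If two symplectic forms $\omega$ and $\omega'$ are compatible with the same $J$, and $\omega'^2=e^F\omega^2$, then their first-Chern--Ricci forms satisfy $\rho'=\rho-\frac12dJdF$~\cite[Theorem 2.6]{GPST}.
\item[(c)] On a compact K\"ahler--Ricci soliton, a real $\xi$-invariant solution of $\Delta^g_\xi\phi=2\phi$ is the Hamiltonian of a Killing field (\cite{Fut}, \cite[Lemma 2.2]{TZ1}).
\end{enumerate}
By (a), the hypothesis $h^-_{J_t}=b^+-1$ of~\cite[Theorem 12]{ABL} can be left out.

\begin{thm}\label{deformation}
Let $J_t$ be a smooth path in $AK^T_\omega$ through $J_0$. For small $t$ there are $T$-equivariant diffeomorphisms $\Phi_t$, with $\Phi_0=\mathrm{Id}$, such that $\tilde J_t=\Phi_t^*J_t$ lies in $AK^T_\omega$ and is a GeAKRS with respect to $\xi$.
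\end{thm}

\begin{proof}
Fix $0<\gamma<1$. Let $V$ be the space of $T$-invariant $C^{2,\gamma}$ functions with integral zero, and let $\mathcal H$ be the space of all Hamiltonians of elements of $\mathfrak t$, constants included. By (a), the form $\omega$ spans the $g_t$-self-dual harmonic forms. So for each $v\in V$, Hodge theory gives a unique $1$-form $\beta\in C^{3,\gamma}$ with
\[
\delta^{g_t}\beta=0,\qquad (d\beta)^+=v\,\omega,
\]
where the self-dual part is taken for $g_t$. This form is $T$-invariant and depends smoothly on $(t,v)$. Anti-self-dual forms are $J_t$-invariant, so $\omega'=\omega+d\beta$ is compatible with $J_t$ for small $v$. Let $g'$ be the resulting metric, and write $\omega'^2=e^F\omega^2$. If $u\in\mathcal H$ is a Hamiltonian of $\eta$, then $u'=u+\beta(\eta)$ is an $\omega'$-Hamiltonian of $\eta$. Let $S(t,v)$ be the expression~\eqref{modified} formed from $(\omega',J_t,f')$. By (b), $S$ is a smooth map from a neighborhood of $(0,0)$ to the $T$-invariant $C^{0,\gamma}$ functions.

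\emph{Linearization.} At $t=0$ write $v=-\frac12\Delta^g\phi$, so that $\beta=d^c\phi$. Since $S(0,v)$ is a differential expression in $\phi$, we may compute with smooth $\phi$. By (b), the form $a'=-d^c(f+\frac12F+\phi)$ is a primitive of $\rho'-\omega'$. The derivation of~\eqref{divergence} did not use the normalization of $f$, so
\[
S(0,v)=\mathrm{const}+\delta^{g'}_\xi d\big(\tfrac12F+\phi-g(d\phi,df)\big),
\]
with $\delta^{g'}_\xi$ weighted by $f'$. The bracket vanishes at $\phi=0$, and $F=-\Delta^g\phi$ to first order. Up to an additive constant, the linearization is therefore
\[
P\phi=\Delta^g_\xi\big(\phi-\tfrac12\Delta^g_\xi\phi\big).
\]
The operator $P$ is elliptic and self-adjoint for $e^{-2f}\omega^2$. Its kernel is spanned by the constants and the solutions of $\Delta^g_\xi\phi=2\phi$. By (c) and the maximality of $T$, the $T$-invariant part of the kernel lies in $\mathcal H$. Hence the map $(t,v,u)\mapsto S(t,v)-u'$, defined near $0\in\mathbb R\times V\times\mathcal H$, has surjective $(v,u)$-derivative at $0$, with finite-dimensional kernel. The implicit function theorem gives a path $(v_t,u_t)$ through $(0,0)$ with $S(t,v_t)=u_t'$.

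\emph{Regularity.} Suppose that the corresponding $\beta$ lies in $C^{k+1,\gamma}$, with $k\ge2$. The equation $S=u'$ shows that the Chern scalar curvature $\Lambda_{\omega'}\rho^{\nabla}(J_t)+\frac12\Delta^{g'}F$ of $g'$ lies in $C^{k-1,\gamma}$, so $F\in C^{k+1,\gamma}$ by Schauder theory. Now differentiate the equations
\[
\delta^{g_t}\beta=0,\qquad (d\beta)^{J_t,-}=0,\qquad(\omega+d\beta)^2=e^F\omega^2
\]
along a coordinate field $\partial$, where $(\cdot)^{J_t,-}$ denotes the $J_t$-anti-invariant part. The result is a linear system for $\partial\beta$ with coefficients and right-hand side in $C^{k,\gamma}$. Its principal part consists of $\delta^{g_t}$ and the $g'$-self-dual part of $d$, so it is elliptic. Thus $\beta\in C^{k+2,\gamma}$, and by induction $\beta$ is smooth.

\emph{Conclusion.} Moser's lemma for the invariant forms $\omega+s\,d\beta$, $0\le s\le1$, gives a $T$-equivariant $\Phi_t$ with $\Phi_t^*\omega'=\omega$ and $\Phi_0=\mathrm{Id}$. Then $\tilde J_t\in AK^T_\omega$. The function $\Phi_t^*f'-f$ is constant and $\Phi_t^*u_t'\in\mathcal H$, so $s^c_\xi(\tilde J_t)\in\mathcal H$. Since $s^c_\xi(J_0)=0$, Proposition~\ref{futaki} shows that $s^c_\xi(\tilde J_t)$ is also orthogonal to $\mathcal H$. It therefore vanishes.
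\end{proof}

\section{Holomorphic vector fields}\label{sec:holomorphic}

We return to arbitrary dimension and prove~\cite[Theorem 15]{ABL}. A real vector field $X$ is \emph{holomorphic} if $\mathcal L_XJ=0$. A Killing field preserves the harmonic form $\omega$, and so it is holomorphic.

\begin{thm}\label{holomorphic}
Assume that $J\in AK^G_\omega$ satisfies $\rho^\nabla-\omega=-dd^cf$. For a holomorphic vector field $X$ with Riemannian dual $\alpha$, put
\[
u=-\tfrac12\,\delta^g_\xi J\alpha,\qquad h=\tfrac12\,\delta^g_\xi\alpha .
\]
Then $\alpha=d^cu+dh$, both functions have integral zero against $e^{-2f}\omega^n$, and
\begin{equation}\label{potentials}
\tfrac12\Delta^gu=u-g(\alpha,d^cf),\qquad
\tfrac12\Delta^gh=h-g(J\alpha,d^cf),\qquad
D^g_{(dh)^\sharp}\omega=0 .
\end{equation}
If $X$ is Killing, then $u$ is a Hamiltonian of $X$ and $\Delta^g_\xi u=2u$. Consequently, non-zero Killing fields can exist only if $2$ is an eigenvalue of $\Delta^g_\xi$.
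\end{thm}

\begin{proof}
Since $\mathcal L_X$ commutes with $d^c$, Cartan's formula gives
\[
dd^cf(X,\cdot)=d^c\big(g(\alpha,df)\big)+d\big(g(J\alpha,df)\big).
\]
Adding Lemma~\ref{holo-lemma} and using $\omega=\rho^\nabla+dd^cf$, we get
\[
J\alpha=\omega(X,\cdot)=\tfrac12\,d\,\delta^g_\xi J\alpha+\tfrac12\,d^c\delta^g_\xi\alpha=-du+d^ch .
\]
Thus $\alpha=d^cu+dh$. The weighted integrals vanish because $u$ and $h$ lie in the image of $\delta^g_\xi$. By~\eqref{trace} we have $\delta^gd^c=0$ on functions, so $\delta^gJ\alpha=-\Delta^gu$ and $\delta^g\alpha=\Delta^gh$. The first two equations of~\eqref{potentials} are now just the definitions of $u$ and $h$.

For the third, let $Z=(dh)^\sharp$, and let $B=D^gZ$, which is symmetric. Then
\[
\mathcal L_X\omega=dd^ch=\mathcal L_Z\omega=D^g_Z\omega+g\big((JB+BJ)\,\cdot,\cdot\big).
\]
The left-hand side is $J$-invariant because $X$ is holomorphic, and so is the last term. As $D^g_Z\omega$ is $J$-anti-invariant, it must vanish.

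If $X$ is Killing, then $\Delta^gh=\delta^g\alpha=0$, so $h=0$ and $\alpha=d^cu$. The definition of $u$ then reads $2u=\Delta^g_\xi u$.
\end{proof}

\begin{rem}\label{factor}
For $n>1$, the conformal metric $\hat g=e^{-2f/(n-1)}g$ has Laplacian $\Delta^{\hat g}=e^{2f/(n-1)}\Delta^g_\xi$ on functions. In~\cite{ABL} the assertions about Killing fields are written with $\Delta^{\hat g}$ in place of $\Delta^g_\xi$. The factor $e^{2f/(n-1)}$ cannot be dropped when $\xi\ne0$, as the case $X=\xi$, $u=f$ shows. Those assertions should therefore be read as in Theorem~\ref{holomorphic}.
\end{rem}

\appendix

\section{Proof of Lemma~\ref{holo-lemma}}

Keep the frame of Section~\ref{sec:prelim}, and let $\Omega$ be the local $(n,0)$-form with $\Omega(e_1,e_3,\dots,e_{2n-1})=1$. Then $\nabla\Omega=-\sqrt{-1}\,\theta\otimes\Omega$. The torsion of $\nabla$ has no $(1,1)$-part, so it does not contribute to the $(n,1)$-component of $d\Omega$, and
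\begin{equation}\label{dOmega}
(d\Omega)^{n,1}=-\sqrt{-1}\,\theta\wedge\Omega .
\end{equation}
The flow of $X$ preserves types, so $\mathcal L_X\Omega=\varphi\,\Omega$ for a complex function $\varphi$. Evaluating on the frame, and using $[X,Je_k]=J[X,e_k]$ and~\eqref{theta}, we find
\begin{align*}
\varphi&=-\frac12\sum_k\Big(g([X,e_k],e_k)+\sqrt{-1}\,g([X,e_k],Je_k)\Big)\\
&=-\tfrac12\,\delta^g\alpha+\sqrt{-1}\,\big(\tfrac12\,\delta^gJ\alpha-\theta(X)\big).
\end{align*}
Applying $\mathcal L_X$ to~\eqref{dOmega} gives $(d\varphi+\sqrt{-1}\,\mathcal L_X\theta)\wedge\Omega=0$. The $1$-form in parentheses is thus of type $(1,0)$, so its imaginary part is $J$ applied to its real part:
\[
\tfrac12\,d\,\delta^gJ\alpha-d(\theta(X))+\mathcal L_X\theta=-\tfrac12\,d^c\delta^g\alpha .
\]
Since $\mathcal L_X\theta-d(\theta(X))=d\theta(X,\cdot)=-\rho^\nabla(X,\cdot)$, this proves the lemma. \qed

\end{document}
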